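\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\PD}{PD}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Imag}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eoe}{\leavevmode\unskip\nobreak\hfill\quad\hbox{$\between$}}

\begin{document}

\title[Preparation and $J$-tame inflation]{The preparation lemma and $J$-tame inflation via slow cutoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the preparation lemma of Chakravarthy, Payette and Pinsonnault: a symplectic form that tames $J$ can be made compatible with $J$ along an embedded $J$-holomorphic curve $Z$, by a $C^0$-small isotopy that is supported near $Z$, fixes $Z$ and preserves tameness. The original proof deforms $J$ by a sequence of diffeomorphisms obtained from a controlled Whitney extension theorem. We instead subtract one explicit exact form from the symplectic form. The same cutoff function also gives a direct proof of the $J$-tame inflation lemma, which treats all self-intersections at once and extends to hypersurfaces in any dimension.
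\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Inflation and preparation}
Let $J$ be an almost complex structure on a $4$-manifold $M$, tamed by a symplectic form $\om$, and let $Z$ be a $J$-holomorphic curve. Unless stated otherwise, submanifolds are embedded, compact and without boundary, while $M$ need not be compact. Inflation, which goes back to Lalonde~\cite{La}, produces new symplectic forms by adding to $\om$ a multiple of a Thom form of $Z$. For applications to symplectomorphism groups, the new forms should tame the same $J$.

\begin{lemma}[Tame-to-tame inflation~\cite{Mc,Bu,CPP}]\label{lem:inflation}
Suppose that $Z$ is connected. Put $T=\om(Z)/|Z\cdot Z|$ if $Z\cdot Z<0$, and $T=\infty$ otherwise. There is a smooth family $\om_t$, $0\le t<T$, of symplectic forms taming $J$ with $\om_0=\om$ and $[\om_t]=[\om]+t\PD[Z]$.
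\end{lemma}

This statement is due to McDuff~\cite{Mc} for $Z\cdot Z\ge0$ and to Buse~\cite{Bu} for $Z\cdot Z<0$. Chakravarthy, Payette and Pinsonnault~\cite{CPP} point out that both arguments require $\om$ to be \emph{compatible with $J$ along $Z$}, that is, $J$-invariant on $T_qM$ for every $q\in Z$. (A substitute for manifolds with $b_2^+=1$ is given in~\cite{ALLP}.) They repair the arguments when $Z\cdot Z\le0$, and they reduce the case $Z\cdot Z>0$ to McDuff's construction by means of their main result:

\begin{lemma}[Preparation lemma~{\cite[Lemma 1.3]{CPP}}]\label{lem:preparation}
The form $\om$ is isotopic, through cohomologous symplectic forms, to a form $\om'$ that tames $J$ on $M$ and is compatible with $J$ along $Z$.
\end{lemma}

The only earlier proof we know of occupies Sections~4--7 of~\cite{CPP}. It keeps $\om$ fixed and moves $J$. A path of automorphisms of $TM|_Z$ is divided into short steps, and each step is extended to a diffeomorphism with prescribed $2$-jet by a controlled version of Whitney's extension theorem. Tameness is maintained by a quantitative stability lemma and an induction over shrinking neighborhoods of $Z$.

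We keep $J$ fixed and move $\om$, which makes the problem linear. The term to be removed along $Z$ is the $J$-anti-invariant part $\beta$ of $\om$. This form vanishes on every complex line, so subtracting $\chi\beta$ from $\om$ has no effect on tameness, whatever the function $\chi$ and however large $\beta$ is. It therefore suffices to find an exact form that equals $\beta$ along $Z$ and is $C^0$-close to some $\chi\beta$, and we write one down in coordinates. There is no extension theorem, stability lemma or induction. Moser's argument then yields the stronger statement about diffeomorphisms~\cite[Theorem~4.1 and Remark~4.2]{CPP}; see Theorem~\ref{thm:preparation}. The complete proof consists of Sections~\ref{sec:prelim} and~\ref{subsec:proof}.

In Section~\ref{sec:thom}, which is independent of Section~\ref{sec:preparation}, we show that Lemma~\ref{lem:inflation} needs no preparation at all. We use the usual formula for the Thom form and, as in~\cite{Mc,Bu,CPP}, absorb an error term into the positive fiber term. The difference is that our normal planes are $J$-invariant rather than $\om$-orthogonal to $Z$, and that $\om$ is not put in normal form. A single estimate then covers all values of $Z\cdot Z$.

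Both proofs use a cutoff function that varies slowly as a function of $\log r$. This device is classical, and it is already present in the inflation arguments just cited; see for instance~\cite[Section~3.2]{CPP}. It also underlies the proof by B\"ar and Hanke~\cite{BH} of Gromov's local flexibility lemma~\cite[Section~2.2.7]{Gr}, which they apply to closed forms among other things. The cutoff step in Section~\ref{subsec:proof} is an elementary linear instance of that principle, and we carry it out by hand.

As in~\cite[Corollary~1.4]{CPP}, averaging gives equivariant statements.

\begin{cor}[Equivariant versions]
If a compact group acts smoothly on $M$ preserving $\om$, $J$ and $Z$, then the forms in Lemmas~\ref{lem:inflation} and~\ref{lem:preparation} can be chosen invariant.
\end{cor}
\begin{proof}
The action preserves $J$, hence the orientations of $M$ and $Z$, hence $\PD[Z]$. Averaging $\om_t$ or $\om'$ therefore preserves its cohomology class. It also preserves tameness and compatibility along $Z$. The segment from $\om$ to the average of $\om'$ consists of cohomologous forms taming $J$.
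\end{proof}

\begin{remark}
Donaldson~\cite{Do} asked whether a tamed $J$ on a closed $4$-manifold always admits a compatible symplectic form. The recent preprint~\cite{OA} gives a positive answer by a global analysis of positive currents. That result controls neither the support of the change nor, in general, the cohomology class. Indeed, on a complex $2$-torus, the sum of a K\"ahler form and the real part of a nonzero holomorphic $2$-form tames $J$, but its class is not of type $(1,1)$ and so contains no compatible form. We use no result of this kind.\eoe
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

From now on, $(M,\om)$ is a symplectic manifold of any dimension and $J$ is tamed by $\om$. The letter $C$ denotes positive constants that may change from line to line but never depend on the parameter $\eps$ introduced below.

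\subsection{Tame pairs}
A $2$-form $\eta$ \emph{tames} $J$ if $\eta(v,Jv)>0$ for all $v\neq0$. This condition is convex and implies nondegeneracy. Norms are taken with respect to the metric $g(v,w)=\frac12\big(\om(v,Jw)+\om(w,Jv)\big)$, for which
\[
|v|^2=|Jv|^2=\om(v,Jv).
\]
The \emph{anti-invariant part} of $\om$ is the $2$-form $\beta(v,w)=\frac12\big(\om(v,w)-\om(Jv,Jw)\big)$. The difference $\om-\beta$ is $J$-invariant, and
\begin{equation}\label{eq:beta}
\beta(v,Jv)=0\qquad\text{for all } v\in TM.
\end{equation}

\subsection{A slow cutoff function}
Fix a smooth non-increasing function $h:\R\to[0,1]$ that equals $1$ on $(-\infty,\frac14]$ and $0$ on $[\frac12,\infty)$. For $0<\eps<1$ and $r\ge0$, set
\[
\chi(r)=\chi_\eps(r):=h(r^\eps).
\]
Since $2^{-1/\eps}<\eps$ and $r\chi'(r)=\eps\, r^\eps h'(r^\eps)$, we have
\begin{equation}\label{eq:cutoff}
\chi=1\text{ near }0,\qquad \supp\chi\subset[0,\eps),\qquad 0\le -r\chi'(r)\le C\eps .
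\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Inflation via Thom forms of the complex normal bundle}\label{sec:thom}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We deduce Lemma~\ref{lem:inflation} from the following statement, whose hypothesis is clearly also necessary. It is analogous to a gluing criterion for K\"ahler classes, see~\cite[Section~3]{DP}.

\begin{theorem}\label{thm:inflation}
Let $Z\subset M$ be a $J$-holomorphic submanifold of real codimension $2$, and let $t>0$. Suppose that the restriction of $[\om]+t\PD[Z]$ to $Z$ is represented by a form $\sigma$ taming $J|_{TZ}$. Then $\PD[Z]$ has a representative $\tau$, supported in any given neighborhood of $Z$, such that $\om+t\tau$ tames $J$.
\end{theorem}

\subsection{The Thom form}
Let $N\subset TM|_Z$ be the $g$-orthogonal complement of $TZ$. Since $J$ is an isometry preserving $TZ$, it preserves $N$, which is thus a Hermitian line bundle. The exponential map identifies a closed disc bundle $U=\{r\le R\}\subset N$ with a neighborhood of $Z$, where $r$ is the norm in the fibers. Let $p:U\to Z$ be the projection. At points of $Z$, the tangent space to the fiber is $N$, and $dp$ is the orthogonal projection onto $TZ$, which commutes with $J$.

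The closed form $\kappa:=(\sigma-\om|_Z)/t$ represents $\PD[Z]|_Z=c_1(N)$. Hence $N$ has a unitary connection whose angular form $\alpha$, defined on $U\setminus Z$, satisfies $d\alpha=-2\pi\,p^*\kappa$. (Start with any unitary connection and add the pullback of a suitable $1$-form on $Z$.) In a local unitary trivialization with fiber coordinate $w=re^{i\theta}$, we have $\alpha=d\theta+A$, where $A$ is a real $1$-form pulled back from the base. For $\eps<R$, set
\[
\tau:=-\frac1{2\pi}\,d\big(\chi(r)\alpha\big)=\chi(r)\,p^*\kappa-\frac{\chi'(r)}{2\pi r}\,\nu,
\qquad\text{where } \nu:=r\,dr\wedge\alpha .
\]
This form equals $p^*\kappa$ near $Z$ and is supported in $\{r<\eps\}$, so it extends to a smooth closed form on $M$. Its integral over each fiber is $-\int_0^R\chi'\,dr=1$. It is therefore a Thom form and represents $\PD[Z]$, see~\cite[\S6]{BT}.

\subsection{Proof of Theorem~\ref{thm:inflation}}
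Outside $U$ we have $\om+t\tau=\om$. On $U$ we write
\begin{equation}\label{eq:three}
\om+t\tau=(1-\chi)\,\om+\chi\,(\om+t\,p^*\kappa)+\frac{t\,|\chi'|}{2\pi r}\,\nu
\end{equation}
and estimate the last two terms.

At a point of $Z$, decompose $v=u+n$ with $u\in TZ$ and $n\in N$. Then $dp(v)=u$ and $dp(Jv)=Ju$, so
\begin{equation}\label{eq:base}
(\om+t\,p^*\kappa)(v,Jv)=|v|^2+\sigma(u,Ju)-|u|^2=|n|^2+\sigma(u,Ju),
\end{equation}
which is positive for $v\ne0$. By compactness, after decreasing $R$, there is a constant $c\in(0,1]$ such that $(\om+t\,p^*\kappa)(v,Jv)\ge c|v|^2$ on $U$. Neither $R$ nor $c$ depends on $\eps$.

To estimate $\nu$, consider in a local unitary trivialization the smooth complex $1$-form
\[
\zeta:=dw+iwA=e^{i\theta}(dr+ir\alpha),\qquad\text{for which}\qquad
\nu(v,v')=\Imag\big(\,\overline{\zeta(v)}\,\zeta(v')\big).
\]
At points of $Z$, the form $\zeta=dw$ vanishes on $TZ$ and is complex linear on $N$. So the smooth form $E:=\zeta\circ J-i\zeta$ vanishes at these points. Covering $Z$ by finitely many compact sets over which $N$ is trivialized, we get $|E(v)|\le Cr|v|$ on $U$. Completing the square gives
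\[
\nu(v,Jv)\ \ge\ |\zeta(v)|^2-|\zeta(v)|\,|E(v)|\ \ge\ -\tfrac14|E(v)|^2\ \ge\ -Cr^2|v|^2 .
\]
Inserting both estimates in~\eqref{eq:three} and using~\eqref{eq:cutoff}, we obtain
\[
(\om+t\tau)(v,Jv)\ \ge\ \big(c-Cr|\chi'(r)|\big)|v|^2\ \ge\ (c-C\eps)|v|^2 .
\]
Thus $\om+t\tau$ tames $J$ for all sufficiently small $\eps$.\qed

\subsection{Proof of Lemma~\ref{lem:inflation}}
For $0<t<T$ we have $\om(Z)+t\,Z\cdot Z>0$. The restriction of $[\om]+t\PD[Z]$ to the connected surface $Z$ is then represented by a positive multiple of $\om|_Z$, so Theorem~\ref{thm:inflation} applies. To obtain a smooth family, apply it to a sequence $t_k\nearrow T$, and call the resulting forms $\tau_k$. By convexity, $\om+t\tau_k$ tames $J$ for $0\le t\le t_k$. Let $(\phi_k)$ be a locally finite partition of unity on $[0,T)$ with $\supp\phi_k\subset[0,t_k)$. By convexity again, $\om_t:=\om+t\sum_k\phi_k(t)\tau_k$ is the required family.\qed

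\begin{remark}
In~\cite[Section~3.3]{CPP}, the direct approach for $Z\cdot Z>0$ only reaches a bounded range of $t$. There the fibers are $\om$-orthogonal to $Z$. At a point of $Z$ where $\om$ and $J$ are not compatible, the corresponding projection is not complex linear, and the pullback of an area form of $Z$ is negative on some complex lines. With our choice of fibers this does not happen, and~\eqref{eq:base} is positive however large $t$ is.\eoe
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the preparation lemma}\label{sec:preparation}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Part~(a) of the next theorem gives Lemma~\ref{lem:preparation}, with $\om'=\om_1$. Part~(b) gives the stronger form stated in~\cite[Theorem~4.1 and Remark~4.2]{CPP}.

\begin{theorem}\label{thm:preparation}
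Let $Z\subset M$ be a $J$-holomorphic curve, let $W$ be an open neighborhood of $Z$, and let $\delta>0$. There is a $1$-form $\lambda$ with compact support in $W$ such that the following holds.
\begin{enumerate}[(a)]
\item The forms $\om_s:=\om-s\,d\lambda$, $0\le s\le1$, tame $J$, and $\om_1$ is compatible with $J$ along $Z$.
\item There is an isotopy $\psi_s$ with $\psi_0=\id$ and $\psi_s^*\om_s=\om$ that is supported in $W$, fixes $Z$ pointwise, and moves points a distance at most $\delta$. Every $\psi_s^*J$ is tamed by $\om$, and $\psi_1^*J$ is compatible with $\om$ along $Z$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:preparation}}\label{subsec:proof}
Cover $Z$ by finitely many charts $U_i\subset W$, with coordinates $(x_1,x_2,y_1,\dots,y_m)$ in which $Z\cap U_i=\{y=0\}$. The charts need not be adapted to $\om$ or to $J$. Choose functions $\rho_i\in C_c^\infty(U_i)$ with $\sum_i\rho_i=1$ on $Z$.

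\medskip
\emph{Step 1 -- The local primitive.}
Fix $i$, put $r=|y|$, and collect the terms of $\rho_i\beta$ that contain some $dy_j$:
\[
\rho_i\beta=f\,dx_1\wedge dx_2+\sum_j dy_j\wedge\gamma_j .
\]
Here the function $f$ and the $1$-forms $\gamma_j$ are supported in $\supp\rho_i$. The tangent planes of $Z$ are complex lines, so $f$ vanishes on $Z$ by~\eqref{eq:beta}. Hence $|f|\le Cr$. Define
\[
\lambda_i:=\chi(r)\sum_j y_j\gamma_j ,
\]
extended by zero to $M$. This form is smooth, vanishes at the points of $Z$, and satisfies
\begin{equation}\label{eq:key}
d\lambda_i-\chi\rho_i\beta
=\chi'(r)\,dr\wedge\sum_jy_j\gamma_j+\chi(r)\Big(\sum_jy_j\,d\gamma_j-f\,dx_1\wedge dx_2\Big).
\end{equation}
The right-hand side has norm at most $Cr|\chi'(r)|+Cr\chi(r)$. So it vanishes at the points of $Z$, and by~\eqref{eq:cutoff} its norm is at most $C\eps$ everywhere. Since $\beta(v,Jv)=0$ and $|\lambda_i|\le Cr\chi(r)$, we conclude that
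\begin{equation}\label{eq:local}
d\lambda_i=\rho_i\beta\ \text{ on } TM|_Z,\qquad
|d\lambda_i(v,Jv)|\le C\eps|v|^2,\qquad |\lambda_i|\le C\eps .
\end{equation}

\medskip
\emph{Step 2 -- Proof of (a).}
Let $\lambda:=\sum_i\lambda_i$. By~\eqref{eq:local}, on $TM|_Z$ we have $\om_1=\om-\beta$, which is $J$-invariant. Moreover, for $\eps$ small enough, we have $|\lambda|\le\delta/2$ and
\[
\om_s(v,Jv)\ \ge\ (1-C\eps)|v|^2\ \ge\ \tfrac12|v|^2\qquad\text{for all } v\in TM,\ s\in[0,1].
\]

\medskip
\emph{Step 3 -- Proof of (b).}
Following Moser~\cite{Mo}, define vector fields $X_s$ by $\om_s(X_s,\cdot)=\lambda$. They vanish on $Z$ and outside the compact set $\supp\lambda\subset W$. They also satisfy $|X_s|\le2|\lambda|\le\delta$, because
\[
\tfrac12|X_s|^2\le\om_s(X_s,JX_s)=\lambda(JX_s)\le|\lambda|\,|X_s| .
\]
Their flow $\psi_s$ thus exists for $s\in[0,1]$, is supported in $W$, fixes $Z$ pointwise, and moves points a distance at most $\delta$. By Cartan's formula, $\frac{d}{ds}\psi_s^*\om_s=\psi_s^*(d\lambda-d\lambda)=0$, so $\psi_s^*\om_s=\om$. The pair $(\om,\psi_s^*J)$ is therefore the pullback of the pair $(\om_s,J)$ by a diffeomorphism fixing $Z$, and the remaining assertions follow from~(a).\qed

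\subsection{Two extensions}

\begin{remark}
The hypothesis $\dim Z=2$ was used only to know that $\beta$ vanishes on $TZ$. Replacing $f\,dx_1\wedge dx_2$ by $\sum_{a<b} f_{ab}\,dx_a\wedge dx_b$, the same proof applies to a $J$-holomorphic submanifold $Z$ of any dimension, provided that $\om|_{TZ}$ is $J$-invariant. This condition is necessary for~(b), since $\psi_1$ fixes $Z$ pointwise.\eoe
\end{remark}

\begin{remark}
If $Z$ is only properly embedded, Theorem~\ref{thm:preparation} still holds, except that the supports need not be compact. Take a locally finite family of charts $U_1,U_2,\dots$, and choose $\eps$ separately in each chart so that $|d\lambda_i(v,Jv)|\le2^{-i-1}|v|^2$. This gives~(a). For~(b), measure distances with a complete metric $g'\ge g$, choose $K_i$ with $|\cdot|_{g'}\le K_i|\cdot|$ on tangent vectors over $\supp\rho_i$, and require also $|\lambda_i|\le2^{-i-1}\delta/K_i$. Then $|X_s|_{g'}\le\delta$, so the flow exists for $s\in[0,1]$ and Step~3 applies.\eoe
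\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
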